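\documentclass[a4paper]{article}

\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caH}{\mathcal H}
\newcommand{\caI}{\mathcal I}
\newcommand{\caJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Pure states of spin chains with exponential clustering\\ are short-range entangled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
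We study infinite quantum spin chains. De Roeck, Fraas and Carvalho proved that a gapped ground state of a finite-range interaction is short-range entangled: a unit-time evolution with exponentially decaying interactions prepares it from a product state. We give a short proof that uses the gap only through exponential clustering. The state is disentangled by a circuit with two layers of gates at each of a geometric sequence of length scales. The gates at scale $\ell$ are $e^{-c\ell}$-close to the identity, so the whole circuit can be run in unit time. The proof relies only on Lieb--Robinson bounds and textbook facts.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the theorem of De Roeck, Fraas and Carvalho \cite{DFC} that every gapped ground state $\psi$ of a spin chain can be written as
\[
\psi=\phi\circ\alpha ,
\]
where $\phi$ is a pure product state and $\alpha$ is generated by an exponentially decaying interaction. The argument applies to any pure state whose correlations decay exponentially. We first recall how the theorem was obtained and where its difficulty lies.

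The triviality of gapped chains without symmetry was argued for matrix product states in \cite{ChenGuWen,Schuch}. For general ground states, Hastings proved the area law \cite{Hastings}, which was carried over to infinite volume in \cite{Matsui13,Ukai}. Brand\~ao and Horodecki \cite{BH} and Cho \cite{Cho} derived it from decay of correlations alone. Dalzell and Brand\~ao \cite{DB} showed that a circuit of constant depth reproduces such a state locally, up to a small error.

The hard part is to remove this error while keeping exponential tails. The proof in \cite{DFC} starts from Hastings' factorization of the ground state projection and from the area law, and deduces that distant regions are almost independent in norm. An iteration due to Sopenko \cite{Sopenko} then cuts the state exactly at one bond, by a unitary with exponential tails. The tails of different cuts overlap. The cuts are therefore made one after another, with uniform estimates on the intermediate half-chain states, and the infinite product is controlled by a lemma from \cite{KSY}.

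We never make an exact cut. Instead, we cut approximately, with strictly local gates, at all multiples of $2\ell$ at once. We rotate each of the resulting pieces to the product state, and then repeat both steps at scale $20\ell$. The key point is Lemma~\ref{lem:cut}, which gives an explicit cutting gate with two separate bounds. Its \emph{error} is controlled by the correlations at distance $\ell$. Its \emph{distance from the identity} is controlled by the entanglement across the cut, which the previous scale has already made exponentially small. This single iteration replaces Sopenko's iteration, the sequential construction and the lemma on infinite products. Hastings' factorization is not needed either. The one consequence of the area law that we use has a short direct proof, given in Section~\ref{sec:schmidt}.

Several ideas are borrowed. The route from mutual correlations through the split property to a cut is that of \cite{DFC}. That decay of mutual correlations allows one to choose local unitaries close to the identity, at geometrically growing radii, is the idea of \cite[Appendix D]{Sopenko}. The first two layers of our circuit are close in spirit to \cite{DB}. Running ever weaker and wider layers in shrinking time windows follows the treatment of approximately local automorphisms by Ranard, Walter and Witteveen \cite{RWW}. Other sources are named where they are used.

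\section{Setup and Main Result}

We work in the setting of \cite{DFC}. Each site $x\in\ZZ$ carries a Hilbert space $\caH_x$ of dimension at most $d$, where $d\ge2$ is fixed. We write $\caA$ for the quasi-local algebra, $\caA^{\loc}$ for the local observables, and $\caA_X$ for the subalgebra belonging to $X\subset\ZZ$. Intervals are always intervals of integers, and $X_\ell$ is the set of sites within distance $\ell$ of $X$.

\subsection{Interactions and LGAs}

An interaction $\Phi$ assigns a self-adjoint $\Phi_I\in\caA_I$ to every finite interval $I$. It has \emph{finite range} if $\Phi_I=0$ for large $|I|$, and it is \emph{locally bounded} if $\sup_I\norm{\Phi_I}<\infty$. It is \emph{exponentially quasi-local} if $\norm{\Phi_I}\le Ce^{-c|I|}$ for some $C<\infty$, $c>0$. For $a\in\caA^{\loc}$ we put $\delta_\Phi(a)=\sum_I i[\Phi_I,a]$.

Let $(\Psi(t))_{t\in[0,1]}$ be exponentially quasi-local, uniformly in $t$, with each $t\mapsto\Psi_I(t)$ continuous. By Lieb--Robinson bounds \cite{NOS,NSY}, there is a unique strongly continuous family of automorphisms with
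\begin{equation}\label{eq:heisenberg}
\frac{d}{dt}\alpha_t(a)=\alpha_t\bigl(\delta_{\Psi(t)}(a)\bigr),\qquad \alpha_0(a)=a,\qquad a\in\caA^{\loc}.
\end{equation}
The automorphism $\alpha_1$ is called a \emph{locally generated automorphism} (LGA). Its inverse is also an LGA, because $\alpha_1^{-1}\circ\alpha_{1-t}$ solves \eqref{eq:heisenberg} for the interaction $-\Psi(1-t)$.

\subsection{States}

A state is \emph{short-range entangled} (SRE) if it equals $\phi\circ\alpha$ for a pure product state $\phi$ and an LGA $\alpha$. A state $\psi$ is a \emph{gapped ground state} of $\Phi$ if, for some $\gamma>0$,
\[
-i\psi\bigl(a^*\delta_\Phi(a)\bigr)\ge\gamma\,\psi(a^*a)\qquad\text{for all $a\in\caA^{\loc}$ with $\psi(a)=0$.}
\]
Like \cite{DFC}, we use the standard consequences of this definition \cite[Appendix A]{Tasaki}. The state $\psi$ is pure. In its GNS representation, the dynamics of $\Phi$ is implemented by an operator $H\ge0$ that has no spectrum in $(0,\gamma)$ and whose kernel is spanned by the GNS vector.

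We call a state $\psi$ \emph{exponentially clustering} if there are $K<\infty$ and $\kappa>0$ such that, with $\mu_\ell:=Ke^{-\kappa\ell}$,
\begin{equation}\label{eq:clustering}
|\psi(ab)-\psi(a)\psi(b)|\le\mu_\ell\norm a\norm b,\qquad a\in\caA_X,\quad b\in\caA_{(X_\ell)^c},
\end{equation}
for every finite interval $X$ and every integer $\ell\ge1$.

\subsection{Main result}

\begin{theorem}[\cite{DFC}]\label{thm:gapped}
Every gapped ground state of a finite-range, locally bounded interaction is SRE.
\end{theorem}

Such a state is pure, and it satisfies \eqref{eq:clustering} by the exponential clustering theorem \cite{HK,NS}. Since the constants must not depend on $|X|$, we recall the proof of \eqref{eq:clustering} in Appendix~\ref{app:clustering}. Theorem~\ref{thm:gapped} is thus a special case of the following.

\begin{theorem}\label{thm:main}
Let $\psi$ be a pure, exponentially clustering state and let $\phi$ be any pure product state. Then $\psi=\phi\circ\alpha$ for some LGA $\alpha$.
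\end{theorem}

We add two remarks.
\begin{enumerate}
\item Appendix~\ref{app:clustering} uses only a Lieb--Robinson bound and the stated properties of $H$. The conclusion therefore also holds for pure ground states of exponentially quasi-local interactions, whenever $H$ has these properties.
\item No ancillas are added, and sites with $\dim\caH_x=1$ need no separate treatment.
\end{enumerate}

\section{Preliminaries and notation}

From now on $\psi$ and $\phi$ are as in Theorem~\ref{thm:main}, while $\omega$ stands for a general pure state. The constants $C<\infty$ and $c>0$ depend only on $\psi$ and $d$, and their values may change between occurrences.

\subsection{Reduced density matrices}

We let $\caA$ act on the GNS space $\caH$ of the pure state under discussion, and we denote the GNS vector by $\Omega$. For finite $Y$, the algebra $\caA_Y$ is a full matrix algebra. Hence $\caH=\caH_Y\otimes\caH_{Y^c}$, and $\caA_{Y^c}$ acts irreducibly on the second factor. By Kaplansky's density theorem, \eqref{eq:clustering} extends to all $b\in\caB(\caH_{(X_\ell)^c})$.

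If $\caH_Z$ is a tensor factor of $\caH$, then $\rho_Z$ is the reduced density matrix of $\Omega$ on it. Its operator norm $\norm{\rho_Z}=\norm{\rho_{Z^c}}$ is the square of the largest Schmidt coefficient of $\Omega$ for the bipartition $Z\cup Z^c$. By a \emph{leading Schmidt pair} we mean the product vector that multiplies this coefficient in a Schmidt decomposition. For finite $Z$ we set $S(Z)=-\Tr\rho_Z\log\rho_Z$. We use subadditivity and the Araki--Lieb inequality: for disjoint finite $X,B$,
\[
S(X)-S(B)\le S(X\cup B)\le S(X)+S(B).
\]

\subsection{Distinguishing two vectors}

The next lemma is a standard form of the principle that two states can be told apart on one factor if no operator on the other factor connects them.

\begin{lemma}\label{lem:helstrom}
Let $\Omega_\pm\in\caH_1\otimes\caH_2$ be unit vectors, with $\dim\caH_1<\infty$. There is a projection $E$ on $\caH_1$ such that
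\[
\norm{(1-E)\Omega_+}^2+\norm{E\Omega_-}^2\le\sup\bigl\{|\ip{\Omega_-}{O\Omega_+}|:\ O\in\caB(\caH_2),\ \norm O\le1\bigr\}.
\]
\end{lemma}

\begin{proof}
Both vectors have finite Schmidt rank, so we may assume $\dim\caH_2<\infty$. Let $\sigma_\pm$ be their marginals on $\caH_1$, and let $E$ project onto the positive spectral subspace of $\sigma_+-\sigma_-$. The left side is then $1-\frac12\norm{\sigma_+-\sigma_-}_1$. By the Fuchs--van de Graaf inequality, this is at most the fidelity $\norm{\sigma_+^{1/2}\sigma_-^{1/2}}_1$. By Uhlmann's theorem, the fidelity equals the right side. See \cite[Chapter 3]{Watrous} for both facts.
\end{proof}

\section{Decay of mutual correlations}

For a state $\omega$ we define
\[
\Delta_\ell(\omega)=\sup_{L,R}\,\bigl\lVert\omega|_{L\cup R}-\omega|_L\otimes\omega|_R\bigr\rVert ,
\]
where the supremum is over half-lines $L=(-\infty,x]$ and $R=(y,\infty)$ with $y-x\ge\ell$. The goal of this section is to show that $\Delta_\ell(\psi)$ decays exponentially. In Sections~\ref{sec:schmidt} and~\ref{sec:mutual}, all density matrices are those of $\psi$.

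\subsection{The largest Schmidt coefficient}\label{sec:schmidt}

We need only a weak area law: $\norm{\rho_X}$ is bounded below, uniformly over intervals. As in \cite{BH,Cho}, we first show that the entropy density vanishes, using that the mutual information of adjacent blocks is subextensive. Both steps rest on the following estimate. It plays the role of \cite[Lemmas 3 and 5]{Cho}, but it does not involve the size of $X$.

\begin{lemma}\label{lem:weight}
Let $X$ be a finite interval, $\ell\ge1$, $Y=X_\ell$ and $B=Y\setminus X$. Put $\caI=S(X)+S(B)-S(Y)$. Let $\mu\ge\mu_\ell$, and let $q$ be the sum of those eigenvalues of $\rho_X$ that are at most $\mu$. Then
\[
q\log\frac1{2\mu}\le\caI+2 .
\]
\end{lemma}

\begin{proof}
We may assume $q>0$. Fix an eigenbasis of $\rho_X$. Let $P_j$ be the rank-one projections onto those basis vectors whose eigenvalues $p_j$ are at most $\mu$, and let $P=\sum_jP_j$. Write $\rho=\rho_Y$ and $\sigma=\rho_X\otimes\rho_B$. We bound $\Tr(\rho^{1/2}P\sigma^{1/2})$ from above by clustering, and from below in terms of $\caI$.

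\emph{Upper bound.} Let $\Omega=\sum_k\sqrt{r_k}\,e_k\otimes f_k$ be a Schmidt decomposition for $Y\cup Y^c$. Let $a=\sum_j\pm P_j$, with independent uniform signs, and consider its transpose
\[
b=\sum_{k,l}\ip{e_l}{ae_k}\,|f_k\rangle\langle f_l|\in\caB(\caH_{Y^c}).
\]
Both $a$ and $b$ are contractions. Moreover $\ip\Omega{ab\Omega}=\Tr(\rho^{1/2}a\rho^{1/2}a)$ and $\ip\Omega{b\Omega}=\psi(a)$. By \eqref{eq:clustering}, $\Tr(\rho^{1/2}a\rho^{1/2}a)\le\psi(a)^2+\mu$. Averaging over the signs gives
\[
\sum_j\Tr(\rho^{1/2}P_j\rho^{1/2}P_j)\le\sum_jp_j^2+\mu\le2\mu .
\]
The left side is $\Tr T^2$ for $T=\sum_jP_j\rho^{1/2}P_j$. Each $P_j$ commutes with $\sigma$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:upper}
\Tr(\rho^{1/2}P\sigma^{1/2})=\Tr(T\sigma^{1/2})\le\sqrt{2\mu}.
\end{equation}

\emph{Lower bound.} Let $(g_m)$ be a joint eigenbasis of $\sigma$ and $P$, with $\sigma g_m=w_mg_m$. Following Nussbaum and Szko\l a \cite{NSz}, give the pair $(k,m)$ the probability $r_k|\ip{e_k}{g_m}|^2$. Let $G$ be the event $Pg_m=g_m$, which has probability $\Tr(\rho P)=q$. Let $Z=\log(r_k/w_m)$, which is almost surely finite because $\ker\sigma\subset\ker\rho$. Directly from the definitions,
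\[
\EE Z=\caI,\qquad \EE e^{-Z}\le1,\qquad \EE\bigl[1_Ge^{-Z/2}\bigr]=\Tr(\rho^{1/2}P\sigma^{1/2}).
\]
Since $1_GZ\le Z+e^{-Z}$, we have $\EE[1_GZ]\le\caI+1$. Jensen's inequality, conditionally on $G$, and \eqref{eq:upper} now give
\[
q\,e^{-(\caI+1)/(2q)}\le\sqrt{2\mu}.
\]
Taking logarithms and using $2q\log(1/q)\le1$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:area}
There is $\lambda\in(0,\frac12]$ such that $\norm{\rho_X}\ge\lambda$ for every finite interval $X$.
\end{proposition}

\begin{proof}
Let $s_n$ be the supremum of $S(X)$ over intervals of length $n$. This sequence is subadditive, so $s_n/n$ converges to $s=\inf_ns_n/n$.

We first show that $s=0$. Choose an interval $Y$ of length $3n$ with $S(Y)\ge3ns-1$, and let $X$ be its middle third. As $n\to\infty$,
\[
\caI\le3s_n-S(Y)\le o(n),\qquad S(X)\ge S(Y)-2s_n\ge ns-o(n).
\]
Fix $0<\eta<\kappa$. For large $n$, Lemma~\ref{lem:weight} applies with $\ell=n$ and $\mu=e^{-\eta n}$, and gives $q=o(1)$. At most $e^{\eta n}$ eigenvalues of $\rho_X$ exceed $\mu$. Splitting the eigenvalues into those above $\mu$ and the rest, we get
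\[
S(X)\le\log2+\eta n+qn\log d .
\]
Hence $s\le\eta$. As $\eta$ can be arbitrarily small, $s=0$.

Now let $X$ be any finite interval, and apply Lemma~\ref{lem:weight} with $\mu=\mu_\ell$. By the Araki--Lieb inequality, $\caI\le2S(B)\le4s_\ell=o(\ell)$, whereas $\log(1/(2\mu_\ell))$ grows linearly in $\ell$. We can therefore fix $\ell$, independently of $X$, so that $\mu_\ell<\frac12$ and $q<1$. Then $\rho_X$ has an eigenvalue larger than $\lambda:=\mu_\ell$.
\end{proof}

\subsection{Mutual correlations of half-lines}\label{sec:mutual}

The next statement is the half-line case of the decay of mutual correlations proved in \cite{DFC} for gapped ground states. As there, we truncate to a subspace of small dimension. The subspace comes from a leading Schmidt vector, in the spirit of \cite{Hastings}.

\begin{proposition}\label{prop:mutual}
For all $\ell\ge1$ we have $\Delta_\ell(\psi)\le Ce^{-c\ell}$.
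\end{proposition}

\begin{proof}
Let $L,R$ be as in the definition of $\Delta_\ell$. By density, it suffices to compare $\psi$ and $\psi|_L\otimes\psi|_R$ on a contraction $O\in\caA_{X\cup R}$, where $X\subset L$ is a finite interval.

Let $r\ge1$ and $Y=X_r$, and let $\xi\otimes\chi$ be a leading Schmidt pair for $Y\cup Y^c$. Let $P\in\caA_X$ be the support projection of the marginal of $\xi$ on $X$. Its rank is at most $\dim\caH_{Y\setminus X}\le d^{2r}$. The projection $\Pi=\kb\chi$ on $\caH_{Y^c}$ satisfies $(1-P)\Pi\Omega=0$ and $\ip\Omega{\Pi\Omega}=\norm{\rho_Y}\ge\lambda$. By \eqref{eq:clustering},
\[
\psi(1-P)\le\mu_r/\lambda .
\]
Replacing $O$ by $POP$ thus changes its expectation in either state by at most $2\sqrt{\mu_r/\lambda}$. Expanding in matrix units on the range of $P$, we write $POP$ as a sum of at most $d^{4r}$ products $ab$ of contractions $a\in\caA_X$, $b\in\caA_R$. Applying \eqref{eq:clustering} to each product gives
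\[
\Delta_\ell(\psi)\le4\sqrt{\mu_r/\lambda}+d^{4r}\mu_\ell .
\]
The choice $r=\lceil\kappa\ell/(8\log d)\rceil$ makes both terms exponentially small.
\end{proof}

\subsection{Split property}

To speak of Schmidt decompositions for half-lines, we need the following well-known fact, cf.\ \cite{Matsui01}.

\begin{lemma}\label{lem:split}
Let $\omega$ be pure, with $\Delta_\ell(\omega)<2$ for some $\ell$. For any partition of $\ZZ$ into finitely many intervals $Z_i$, the GNS representation of $\omega$ is a tensor product of irreducible representations of the $\caA_{Z_i}$, on Hilbert spaces $\caH_{Z_i}$.
\end{lemma}

\begin{proof}
Take $L=(-\infty,0]$ and $R=(\ell,\infty)$. Finite intervals can always be split off as tensor factors. It therefore suffices to factorize the irreducible representation $\pi'$ of $\caA_L\otimes\caA_R$ on $\caH_{L\cup R}$.

The GNS representations $\pi_L,\pi_R$ of $\omega|_L,\omega|_R$ are factor representations. Indeed, a central element of $\caA_L''$ or $\caA_R''$ commutes with all of $\caA$ and is hence a scalar. So $\pi_L\otimes\pi_R$, the GNS representation of $\omega|_L\otimes\omega|_R$, is a factor representation as well. It is not disjoint from $\pi'$, because $\omega|_{L\cup R}$ is normal in $\pi'$ and disjoint states are at distance $2$. It is therefore a multiple of $\pi'$, and in particular of type I. A tensor product of two factors is of type I only if both are \cite[Theorem V.2.30]{Takesaki}. Thus $\pi_L$ and $\pi_R$ are multiples of irreducible representations, and $\pi'$ is equivalent to the tensor product of these.
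\end{proof}

In this situation, Kaplansky's density theorem identifies the norm of a normal functional with the trace norm. Whenever at least $\ell$ sites separate the half-lines $L$ and $R$, we thus have
\begin{equation}\label{eq:trace}
\norm{\rho_{L\cup R}-\rho_L\otimes\rho_R}_1\le\Delta_\ell(\omega).
\end{equation}

\section{Cutting states}

We now construct a local gate that maps $\Omega$ approximately to its leading Schmidt pair at a given bond. The two vectors span a plane, and we want to rotate this plane by the angle between them. The plane turns out to be almost invisible away from the bond. By the usual duality of quantum error correction (see e.g.\ \cite{BO}), the generator of the rotation can then be realized near the bond.

\begin{lemma}\label{lem:cut}
Let $\omega$ be pure, with $\Delta:=\Delta_\ell(\omega)<2$, and let $x\in\ZZ$. Let $\xi\otimes\eta$ be a leading Schmidt pair of $\Omega$ for $L=(-\infty,x]$ and $R=(x,\infty)$, with Schmidt coefficient $\cos\theta$, where $0\le\theta<\pi/2$. There is a self-adjoint $h\in\caA_{(x-\ell,x+\ell]}$ such that
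\[
\norm h\le\theta,\qquad \norm{e^{-ih}\Omega-\xi\otimes\eta}^2\le\frac{2\Delta}{\cos^2\theta}.
\]
\end{lemma}

\begin{proof}
If $\theta=0$, take $h=0$. Otherwise write $\Omega=\cos\theta\,\Omega_1+\sin\theta\,\Omega_2$, where $\Omega_1=\xi\otimes\eta$ and $\Omega_2$ is a unit vector orthogonal to $\Omega_1$. The vectors $\Omega_\pm=(\Omega_1\pm i\Omega_2)/\sqrt2$ are orthonormal, and
\begin{equation}\label{eq:plane}
\Omega=\frac{e^{-i\theta}\Omega_++e^{i\theta}\Omega_-}{\sqrt2},\qquad \Omega_1=\frac{\Omega_++\Omega_-}{\sqrt2}.
\end{equation}
They can be created from $\Omega$ on either side of the cut. Indeed, both $P^L=\kb\xi$ and $P^R=\kb\eta$ map $\Omega$ to $\cos\theta\,\Omega_1$. Hence, for $Z\in\{L,R\}$,
\[
\Omega_\pm=T^Z_\pm\Omega,\qquad T^Z_\pm=\frac1{\sqrt2}\Bigl(\frac{P^Z}{\cos\theta}\pm i\,\frac{1-P^Z}{\sin\theta}\Bigr),\qquad \norm{T^Z_\pm}^2\le N:=\frac1{2\sin^2\theta\cos^2\theta}.
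\]

Let $L'=(-\infty,x-\ell]$ and $R'=(x+\ell,\infty)$, and let $O$ be a contraction on $\caH_{L'}\otimes\caH_{R'}$. Its partial expectation $\bar O=\Tr_{L'}(\rho_{L'}O)$ is a contraction on $\caH_{R'}$. The operator $(T^R_-)^*OT^R_+$ acts on $L'\cup R$, and its expectation in $\rho_{L'}\otimes\rho_R$ is $\ip{\Omega_-}{\bar O\Omega_+}$. So \eqref{eq:trace} gives
\[
|\ip{\Omega_-}{O\Omega_+}-\ip{\Omega_-}{\bar O\Omega_+}|\le N\Delta .
\]
Next, $\ip{\Omega_-}{\bar O\Omega_+}$ is the expectation in $\Omega$ of $(T^L_-)^*T^L_+\otimes\bar O$, which acts on $L\cup R'$. The expectation of this operator in $\rho_L\otimes\rho_{R'}$ contains the factor $\ip{\Omega_-}{\Omega_+}=0$. So \eqref{eq:trace} gives $|\ip{\Omega_-}{\bar O\Omega_+}|\le N\Delta$. Altogether, $|\ip{\Omega_-}{O\Omega_+}|\le2N\Delta$.

By Lemma~\ref{lem:helstrom}, there is a projection $E\in\caA_{(x-\ell,x+\ell]}$ with
\[
\norm{(1-E)\Omega_+}^2+\norm{E\Omega_-}^2\le2N\Delta .
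\]
Put $h=\theta(1-2E)$, so that $e^{-ih}=e^{i\theta}E+e^{-i\theta}(1-E)$. By \eqref{eq:plane},
\[
\sqrt2\,\bigl(e^{-ih}\Omega-\Omega_1\bigr)=(e^{-2i\theta}-1)(1-E)\Omega_++(e^{2i\theta}-1)E\Omega_- .
\]
The two terms on the right are orthogonal. Therefore $\norm{e^{-ih}\Omega-\Omega_1}^2\le2\sin^2\theta\cdot2N\Delta=2\Delta/\cos^2\theta$.
\end{proof}

\section{Global disentangling}

A \emph{layer} of width $w$ is an automorphism $\beta(O)=\bigl(\prod_Ie^{ih_I}\bigr)O\bigl(\prod_Ie^{-ih_I}\bigr)$, where $I$ runs through a partition of $\ZZ$ into intervals of length $w$ and $h_I=h_I^*\in\caA_I$. For local $O$, only finitely many factors matter. The \emph{strength} of the layer is $\sup_I\norm{h_I}$. A layer of width $w$ maps $\caA_X$ into $\caA_{X_w}$.

For finite $X$, let $\phi_X\in\caH_X$ be a product vector representing $\phi|_X$, and let $Q_X=1-\kb{\phi_X}$. Note that $Q_{X\cup Y}\le Q_X+Q_Y$. Let $\caJ_\ell$ be the partition of $\ZZ$ into the intervals $(2k\ell,2(k+1)\ell]$, $k\in\ZZ$. We measure the distance of a state from $\phi$ at scale $\ell$ by
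\[
\epsilon_\ell(\omega)=\sup_{J\in\caJ_\ell}\omega(Q_J).
\]
The reduced density matrices of $\omega$ satisfy
\begin{equation}\label{eq:top}
\norm{\rho_J}\ge1-\epsilon_\ell(\omega),\qquad J\in\caJ_\ell .
\end{equation}

\subsection{The one-step construction}

In the next proposition, the old distance from $\phi$ bounds the size of the gates, but it does not enter the bound on the new distance. The constant $\lambda$ is that of Proposition~\ref{prop:area}.

\begin{proposition}\label{prop:step}
Let $\omega$ be pure, and put $\Delta=\Delta_\ell(\omega)$ and $\epsilon=\epsilon_\ell(\omega)$. Assume that $\Delta\le\lambda/16$ and that $\norm{\rho_J}\ge\lambda$ for all $J\in\caJ_\ell$. Then there are layers $\beta,\beta'$ of width $2\ell$ and of strength at most $10\sqrt{\epsilon+\Delta}$ such that
\[
\epsilon_\ell(\omega\circ\beta\circ\beta')\le8\Delta/\lambda .
\]
\end{proposition}

\begin{proof}
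\emph{The first layer cuts.} Apply Lemma~\ref{lem:cut} to $\omega$ at each $x_k=2k\ell$. This gives $\xi_k\otimes\eta_k$, $\theta_k$ and $h_k$. The $h_k$ are supported on the disjoint intervals $(x_k-\ell,x_k+\ell]$, and they define $\beta$. Put $u_k=e^{-ih_k}$.

Fix $J=(x_k,x_{k+1}]$, and let $L$ and $R$ be the half-lines to its left and right. By \eqref{eq:trace},
\[
\norm{\rho_J}=\norm{\rho_{L\cup R}}\le\norm{\rho_L}\norm{\rho_R}+\Delta\le\cos^2\theta_k+\Delta .
\]
Hence $\cos^2\theta_k\ge\lambda/2$ and, by \eqref{eq:top}, $\sin^2\theta_k\le\epsilon+\Delta$. For every $k$ we obtain
\begin{equation}\label{eq:first}
\norm{h_k}\le\theta_k\le\frac\pi2\sqrt{\epsilon+\Delta},\qquad \norm{u_k\Omega-\xi_k\otimes\eta_k}^2\le4\Delta/\lambda .
\end{equation}

On $\caA_J$, the state $\omega\circ\beta$ is given by the marginal $\sigma$ of the vector $v=u_ku_{k+1}\Omega$. The projection $P^L=\kb{\xi_k}$ on $\caH_L$ commutes with $u_{k+1}$, so
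\[
\norm{(1-P^L)v}^2=\norm{(1-P^L)u_k\Omega}^2\le4\Delta/\lambda .
\]
The same bound holds for $P^R=\kb{\eta_{k+1}}$ on $\caH_R$, which commutes with $u_k$. Thus $\norm{P^LP^Rv}^2\ge1-8\Delta/\lambda$. Since $P^LP^R$ has rank one on $\caH_{J^c}$, the marginal of $v$ on $J^c$ has an eigenvalue at least $1-8\Delta/\lambda$. So does $\sigma$. Let $\zeta$ be a corresponding unit eigenvector of $\sigma$.

\emph{The second layer rotates.} Let $\vartheta=\arccos|\ip\zeta{\phi_J}|$. A rotation in the span of $\zeta$ and $\phi_J$ gives a self-adjoint $h'_J\in\caA_J$ with $\norm{h'_J}\le\vartheta$ and $e^{-ih'_J}\zeta\in\CC\phi_J$. The $h'_J$, $J\in\caJ_\ell$, define $\beta'$, and
\[
(\omega\circ\beta\circ\beta')(Q_J)=1-\ip\zeta{\sigma\zeta}\le8\Delta/\lambda .
\]
It remains to bound $\vartheta$. Since $\sigma\ge\frac12\kb\zeta$, we find from \eqref{eq:first} that
\[
\frac{\sin\vartheta}{\sqrt2}\le\norm{Q_Jv}\le\norm{Q_J\Omega}+\norm{h_k}+\norm{h_{k+1}}\le(1+\pi)\sqrt{\epsilon+\Delta}.
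\]
Hence $\vartheta\le\frac\pi2\sin\vartheta\le10\sqrt{\epsilon+\Delta}$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell_n=20^n\ell_0$ and $D_n=\Delta_{\ell_n/2}(\psi)$. By Proposition~\ref{prop:mutual}, $D_n\le Ce^{-c\ell_n}$. We fix $\ell_0$ to be a multiple of $4$, so large that $D_n\le\lambda/320$ for all $n\ge0$.

\emph{The circuit.} Starting from $\omega_0=\psi$, we define
\[
\omega_{n+1}=\omega_n\circ\beta_{2n}\circ\beta_{2n+1},
\]
where $\beta_{2n},\beta_{2n+1}$ are the layers given by Proposition~\ref{prop:step} for $\omega_n$ at scale $\ell_n$. We check its assumptions by induction on $n$. Clearly $\omega_n$ is pure. The automorphism $\beta_0\circ\dots\circ\beta_{2n-1}$ enlarges supports by at most $4\sum_{m<n}\ell_m\le\ell_n/4$. It therefore maps the algebras of two half-lines separated by $\ell_n$ sites into those of two half-lines separated by $\ell_n/2$ sites. It follows that
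\[
\Delta_{\ell_n}(\omega_n)\le D_n\le\lambda/16 .
\]
For $n=0$, the assumption $\norm{\rho_J}\ge\lambda$ is Proposition~\ref{prop:area}. For $n\ge1$, each $J\in\caJ_{\ell_n}$ is a union of $20$ intervals of $\caJ_{\ell_{n-1}}$, so the previous step gives
\begin{equation}\label{eq:eps}
\epsilon_{\ell_n}(\omega_n)\le20\,\epsilon_{\ell_{n-1}}(\omega_n)\le160D_{n-1}/\lambda\le\tfrac12 .
\end{equation}
By \eqref{eq:top}, $\norm{\rho_J}\ge\frac12\ge\lambda$, and the induction continues.

Since $\ell_{n-1}=\ell_n/20$, \eqref{eq:eps} shows that $\epsilon_{\ell_n}(\omega_n)\le Ce^{-c\ell_n}$; the case $n=0$ is absorbed in $C$. This has two consequences. First, the layers $\beta_{2n},\beta_{2n+1}$ have strength at most $Ce^{-c\ell_n}$. Second, a finite set $X$ meets at most two intervals of $\caJ_{\ell_n}$ once $n$ is large, so $\omega_n(Q_X)\to0$. In other words, $\omega_n(O)\to\phi(O)$ for every local $O$.

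\emph{Running the circuit in unit time.} Let $t_j=1-2^{-j}$ for $j\ge0$. Choose continuous functions $f_j$ supported in $[t_j,t_{j+1}]$, with $0\le f_j\le2^{j+2}$ and $\int f_j=1$. Set $\Psi_I(t)=f_j(t)h_I$ if $h_I$ is one of the generators of $\beta_j$, and $\Psi_I(t)=0$ for all other $I$. Each interval occurs in at most one layer, so $\Psi_I$ is well defined and continuous on $[0,1]$. If $I$ occurs in $\beta_{2n}$ or $\beta_{2n+1}$, then $|I|=2\ell_n$ and $f_j\le8\cdot4^n\le8\ell_n$. Hence
\[
\norm{\Psi_I(t)}\le C\ell_ne^{-c\ell_n}\le Ce^{-c|I|},
\]
so $\Psi(t)$ is exponentially quasi-local, uniformly in $t$.

Let $\alpha_t$ solve \eqref{eq:heisenberg}. During $[t_j,t_{j+1}]$ only the commuting generators of $\beta_j$ act, so $\alpha_{t_{j+1}}=\alpha_{t_j}\circ\beta_j$. Thus $\psi\circ\alpha_{t_{2n}}=\omega_n$. By strong continuity at $t=1$,
\[
\psi(\alpha_1(O))=\lim_{n\to\infty}\omega_n(O)=\phi(O),\qquad O\in\caA^{\loc}.
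\]
We conclude that $\psi=\phi\circ\alpha_1^{-1}$, and $\alpha_1^{-1}$ is an LGA.
\end{proof}

\appendix

\section{Exponential clustering}\label{app:clustering}

We recall, in the form we need, the argument of \cite{HK,NS} showing that a gapped ground state $\psi$ satisfies \eqref{eq:clustering}. Let $\tau_t$ be the dynamics of $\Phi$. Let $X$ be a finite interval, and let $a\in\caA_X$ and $b\in\caA_{(X_\ell)^c}$ be contractions. By density we may assume that $b$ is local. The Lieb--Robinson bound \cite[Theorem 2.1]{NOS} provides $C,v,m>0$, depending only on $\Phi$, such that $g(t)=\psi([a,\tau_t(b)])$ satisfies
\begin{equation}\label{eq:LR}
|g(t)|\le C(e^{v|t|}-1)\sum_{x\in X}\sum_{y\notin X_\ell}e^{-m|x-y|}\le C(e^{v|t|}-1)\,e^{-m\ell}.
\end{equation}
The last constant is independent of $|X|$ because $X$ is an interval.

Let $\mathsf P$ be the spectral measure of $H$, and define a complex measure on $[\gamma,\infty)$ by
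\[
\nu(ds)=\tfrac12\ip\Omega{\bigl(a\,\mathsf P(ds)\,b+b\,\mathsf P(ds)\,a\bigr)\Omega}.
\]
Its total variation is at most $1$. Its total mass is $\psi(ab)-\psi(a)\psi(b)$, since $\mathsf P([\gamma,\infty))=1-\kb\Omega$ and $ab=ba$. Also $\int s\,|\nu|(ds)<\infty$, since $a\Omega$ and $b\Omega$ lie in the domain of $H$. We have $g(t)-g(-t)=4i\int\sin(ts)\,\nu(ds)$. For $T>0$, Fubini's theorem then gives
\[
\int_0^\infty\frac{g(t)-g(-t)}{2\pi it}\,e^{-t^2/(2T^2)}\,dt=\int\erf\bigl(Ts/\sqrt2\bigr)\,\nu(ds).
\]
As $0\le1-\erf(y)\le e^{-y^2}$ for $y\ge0$, the right side differs from the total mass of $\nu$ by at most $e^{-T^2\gamma^2/2}$. By \eqref{eq:LR} and $e^{vt}-1\le vte^{vt}$, the left side is bounded in modulus by $CTe^{v^2T^2/2}e^{-m\ell}$. The choice $T^2=m\ell/v^2$ makes both quantities exponentially small in $\ell$, which proves \eqref{eq:clustering}.

\end{document}
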